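\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\kk}{\langle k_T^2\rangle}

\begin{document}

\title{The peak of the Drell-Yan $p_T$-spectrum in $\bar pp$\\ with exact parton kinematics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the triple differential cross section of the unpolarized Drell-Yan process in $\bar pp$ collisions, keeping the exact kinematics of quark-antiquark annihilation. For broad classes of parton distributions we prove that the spectrum is largest at $p_T=0$. For on-shell quarks at $x_F=0$ this holds at every pair mass $M$ and to all orders in the kinematic power corrections. At $\sqrt S=6$~GeV, $x_F=0.1$ and $M=1$~GeV, where a displaced peak has been predicted, it holds for every quark width.
\end{abstract}

%%%%%%%%%%%%%%%% Motivation %%%%%%%%%%%%%%%%

Lepton pair production in antiproton-proton collisions ($\bar pp\to l^+l^-X$) is a direct probe of the motion of quarks in the nucleon. Both annihilating partons can be valence partons, and charge conjugation gives them the same distribution. The program of PANDA~\cite{PANDA} includes this reaction at pair masses $M$ of a few GeV, not far above the intrinsic transverse momentum $k_T$ of the quarks.

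The standard description of the transverse momentum $p_T$ of the pair is factorization at leading power in $1/M$~\cite{CSS}. At vanishing Feynman variable $x_F$, each flavor then contributes the autocorrelation of one $k_T$-distribution. This peaks at $p_T=0$ by the Cauchy-Schwarz inequality. The argument is lost when $M$ is comparable to $k_T$, because
\begin{itemize}
\item the parton momentum fractions depend on the transverse momenta,
\item the allowed region of $k_T$ is finite and changes with $p_T$,
\item the two partons can have different virtualities.
\end{itemize}

Linnyk, Leupold and Mosel included these effects in a model with Gaussian $k_T$ and a Breit-Wigner quark spectral function of width $\Gamma$~\cite{LLM1}. For $\sqrt S=6$~GeV and $x_F=0.1$ they predicted that the peak leaves $p_T=0$ at $M=1$~GeV, whatever the value of $\Gamma$. They proposed this as a test of the $k_T$-distribution~\cite{LLM2}. The same effect was reported at $x_F=0$, $\Gamma=0$ in~\cite{LGLM}. Eichstaedt, Leupold and Mosel later showed that these calculations contain an unphysical root of the kinematic equations~\cite{ELM}. The corrected model was extended to off-shell quarks and to $O(\alpha_s)$ in~\cite{E2}. In QCD, exact on-shell kinematics follows from Vladimirov's summation of the kinematic power corrections to all orders~\cite{V,PV}. In all these works the spectrum is evaluated numerically for particular distributions. We know of no earlier general result on the position of its peak.

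Here we prove two such results. Both apply to whole classes of distributions and need no expansion in $k_T/M$ or $p_T/M$. The first covers on-shell quarks at any $M$ and allows non-Gaussian distributions. The second covers off-shell quarks and $x_F\neq0$, and it excludes the displaced peak at the parameters of~\cite{LLM2}. The proofs are given in the appendices.

%%%%%%%%%%%%%%%% Model %%%%%%%%%%%%%%%%
\bigskip

Let $f_j(\xi,k_T^2)$ be the distribution of the quark or antiquark $j$ in the proton, at a scale fixed by $M$. It equals the distribution of $\bar\jmath$ in the antiproton. Let $A(m)\ge0$ be the distribution of the parton off-shellness $m\ge0$. The cross section for a pair with four-momentum $p$ is
\begin{equation}
\frac{d\sigma}{d^4p}=\sum_j\int\prod_{i=1,2}\Big[dm_i\,A(m_i)\,d\xi_i\,d^2k_{iT}\,f_j(\xi_i,k_{iT}^2)\Big]\,
\hat\sigma_j\,\delta^4(p-k_1-k_2).
\label{model}
\end{equation}
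As in~\cite{ELM,E2}, $\hat\sigma_j\ge0$ is the Lorentz invariant annihilation cross section, a function of $M$, $m_1$ and $m_2$. The momentum fractions are $\xi_1=k_1^+/P$ and $\xi_2=k_2^-/P$, where $k^\pm=k^0\pm k^3$ and $P=\sqrt S/2+\sqrt{S/4-M_N^2}$. In the hadronic center of mass frame the pair has energy $E$, rapidity $y$ and longitudinal momentum $p_z=x_F\,p_z^{\max}$, with $p_z^{\max}=(S-M^2)/(2\sqrt S)$. We write
\[
M_T^2=M^2+p_T^2,\qquad c=M_T/M,\qquad s=p_T/M .
\]

We parametrize the partons in the Collins-Soper rest frame of the pair~\cite{CS}. There they have energies $\omega_{1,2}=M(1\pm\delta)/2$, with $\delta=(m_1^2-m_2^2)/M^2$, and momenta $\pm k_*\vec n$, with $k_*\le\min\omega_i$. Let $t=n_z$, let $\phi$ be the azimuth of the unit vector $\vec n$, and put $k_z=k_*t$ and $\rho=k_*\sqrt{1-t^2}$. A transverse boost followed by a longitudinal one gives
\begin{equation}
\begin{gathered}
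\epsilon_{1,2}=c\,\omega_{1,2}\pm s\rho\cos\phi,\qquad z_i=\epsilon_i+k_z,\\
\xi_{1,2}=e^{\pm y}z_{1,2}/P,\qquad k_{iT}^2=\epsilon_i^2-k_z^2-m_i^2 .
\end{gathered}
\label{kin}
\end{equation}
At given transverse momenta, the two roots discussed in~\cite{ELM} differ by the sign of $t$. The physical root, which has the parton model as its collinear limit, is $t>0$.

Now use $d\xi\,d^2k_T=\xi\,d^3k/k^0$. The $\delta$-function reduces $(d^3k_1/k_1^0)(d^3k_2/k_2^0)$ to $(k_*/M)\,dt\,d\phi$. Also, $d^4p=(\pi p_z^{\max}/2E)\,dM^2dx_Fdp_T^2$ after azimuthal integration. Hence
\begin{equation}
\begin{split}
\sigma(p_T)&\equiv\frac{d\sigma}{dM^2dx_Fdp_T^2}
=\frac1E\sum_j\int dm_1dm_2\,R_j\\
&\qquad\times\int_0^1\!dt\int_0^{2\pi}\!\frac{d\phi}{2\pi}\,
(\xi_1\xi_2)^\nu f_j(\xi_1,k_{1T}^2)\,f_j(\xi_2,k_{2T}^2),
\end{split}
\label{master}
\end{equation}
with $\nu=1$, $m_1+m_2<M$ and $R_j=\pi^2p_z^{\max}(k_*/M)\,\hat\sigma_jA(m_1)A(m_2)$. For massless partons this is Eq.~(93) of~\cite{ELM} in other variables.

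The QCD formula with summed kinematic power corrections has the same form. The hadron tensor in Eq.~(2.21) of~\cite{PV} is a massless two-body phase space integral, and only the unpolarized distributions survive the integration over lepton angles (Eq.~(2.51) there). On the physical root one obtains~(\ref{master}) with $\nu=0$ and $R_j\propto C_0\,\delta(m_1)\delta(m_2)$. The hard coefficient $C_0$ is independent of $p_T$ at every order in $\alpha_s$.

We treat $\nu=0$ and $\nu=1$ together. We use only that $R_j$ is non-negative and independent of $p_T$, and we assume that $\sigma(0)$ is finite. A lower limit on the remnant mass cuts off the spectrum at large $p_T$ and does not affect the bounds below.

%%%%%%%%%%%%%%%% Results %%%%%%%%%%%%%%%%
\bigskip

Consider first on-shell quarks at $x_F=0$. For one flavor put $h=\xi^{\nu/2}f$. We take $h$ to be positive and continuous for $0<\xi<1$, and continuously differentiable for $k_T>0$. We require:
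\begin{itemize}
\item[(i)] $-\partial\ln h/\partial\ln\xi$ is non-negative, and non-decreasing in $\xi$ and in $k_T$;
\item[(ii)] $-\partial\ln h/\partial\ln k_T^2$ is non-negative, and non-decreasing in $k_T$;
\item[(iii)] $-\partial_\xi\big[h(\xi,k_{1T}^2)\,h(\xi,k_{2T}^2)\big]\le-\partial_\xi\big[h(\xi,k_T^2)^2\big]$ whenever $k_{1T}k_{2T}\ge k_T^2$.
\end{itemize}
The first two conditions say that $h$ falls and does not flatten on a double logarithmic plot. For the usual product $f=q(\xi)g(k_T^2)$ they imply the third, since (ii) gives $g(k_{1T}^2)g(k_{2T}^2)\le g(k_{1T}k_{2T})^2\le g(k_T^2)^2$. For example, one can take $q=\xi^{-\alpha}(1-\xi)^b$ with any $\alpha\ge\nu/2$ and $b\ge0$. The function $g$ can be a Gaussian, an exponential, a power law $(1+k_T^2/k_0^2)^{-r}$, or any product of these.

The contribution of this flavor to~(\ref{master}) is a constant times $M_T^{\nu-1}V(p_T)$, where
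\begin{equation}
V(p_T)=\int_0^1\!dt\int_0^{2\pi}\!\frac{d\phi}{2\pi}
\Big(\frac{z_1z_2}{M_T^2}\Big)^{\nu/2}h(\xi_1,k_{1T}^2)\,h(\xi_2,k_{2T}^2).
\label{V}
\end{equation}
With $x=M/P$ we also define
\[
J(\mu)=2\int_{1/2}^1du\,u^\nu\,h\big(x,\mu^2u(1-u)\big)^2 .
\]

\begin{theorem}
Let $m_1=m_2=0$, $x_F=0$ and $M_T<P$, and let (i)--(iii) hold for each flavor. Then
\begin{equation}
V(p_T)\le J(M_T)+\sqrt{\frac{2M}{M+M_T}}\;\big[V(0)-J(M)\big]\le V(0),
\label{T1}
\end{equation}
and therefore
\begin{equation}
\sigma(p_T)\le (M/M_T)^{1-\nu}\,\sigma(0).
\label{peak}
\end{equation}
This is strict for $p_T>0$ if $f$ strictly decreases with $k_T$. For a product $f=q(\xi)g(k_T^2)$, in addition:
\begin{itemize}
\item[(a)] inequality~(\ref{peak}) also holds if both roots are kept, and in that case it suffices that $\xi^{\nu/2}q$ is non-increasing and that (ii) holds;
\item[(b)] on the physical root, if $g\propto\exp(-k_T^2/\kk)$, then $\sigma(p_T)\exp\!\big(p_T^2/2\kk\big)$ is non-increasing in $p_T$, and $\langle p_T^2\rangle\le2\kk$.
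\end{itemize}
\end{theorem}

The theorem places no restriction on the ratio of $M$ to the intrinsic transverse momentum. With $\nu=0$ it shows that the summed kinematic power corrections cannot move the peak for any distribution in this class. Part (a) shows that, at $x_F=0$ and $\Gamma=0$, the unphysical root cannot move it either. Part (b) shows that exact kinematics never makes the Gaussian spectrum broader than at leading power.

Some condition on the $\xi$-dependence is needed. Take $q\propto\xi^{-\alpha}$ in the range probed and a Gaussian $g$, and put $\beta=M^2/\kk$. Differentiating~(\ref{master}) at $x_F=0$, $\Gamma=0$ gives
\begin{equation}
M^2\,\frac{d\ln\sigma}{dp_T^2}\Big|_{p_T=0}=\frac{\nu-1-\alpha}{2}-\frac\beta4\big(3-\langle t^2\rangle\big),
\label{slope}
\end{equation}
where $t^2$ is averaged with the integrand at $p_T=0$. A displaced peak thus does appear at small $\beta$ if $\alpha<\nu-1$, which requires a quark density that rises with $\xi$. For $\beta\to\infty$ one has $\langle t^2\rangle\to1$, so the coefficient $1/(2\kk)$ in (b) cannot be increased.

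We now turn to off-shell quarks and $x_F\ne0$, with the Gaussian ansatz $f_j\propto q_j(\xi)\exp(-k_T^2/\kk)$ of~\cite{LLM1}. Each $q_j$ may be any superposition, with non-negative coefficients, of terms
\begin{equation}
\xi^{-\alpha}e^{-\psi(\xi)},\qquad \frac\nu2\le\alpha\le1,\qquad
\psi\ \text{convex},\qquad 0\le\psi'(\xi)\le\frac{b}{1-\xi}.
\label{class}
\end{equation}
For $b=7$ this includes all mixtures of the Regge and counting rule forms, $\xi^{-1/2}(1-\xi)^{3}$ or $\xi^{-1/2}(1-\xi)^{4}$ for valence quarks and $\xi^{-1}(1-\xi)^7$ for the sea. Let $A(m)$ vanish above $m_{\max}$, where $m_{\max}=\infty$ is allowed. With $E_0=\sqrt{M^2+p_z^2}$ define
\begin{equation}
\begin{gathered}
w=\frac{|p_z|}{E_0},\qquad x=\frac{E_0+|p_z|}{P},\qquad B=\frac{b\,x}{2\sqrt{1-x}},\\
K=\max_{0\le\delta\le\delta_0}\Big[\beta\delta(1-\delta)+B\Big(1-\frac\delta2\Big)\Big],\qquad
\delta_0=\min\Big(1,\frac{m_{\max}^2}{M^2}\Big).
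\end{gathered}
\label{K}
\end{equation}

\begin{theorem}
Let the distributions be as above, with $x<1$. Assume $w\le1/2$ if $\nu=1$, and $w\,[1+bx/(1-x)]\le1-w^2$ if $\nu=0$. Then, for every such spectral function $A(m)$ and every $p_T$,
\begin{equation}
\sigma(p_T)\le\sigma(0)\,e^{-\Lambda p_T^2},\qquad
\Lambda M^2=\frac{7\beta}{16}-\frac{K^2}{4}-\nu\Big(\frac1{20}+\frac{w^2}2\Big).
\label{T2}
\end{equation}
\end{theorem}

Table~\ref{tab} evaluates~(\ref{T2}) at the kinematics of~\cite{LLM2}, with $\kk=1$~GeV$^2$. In particular, in the model~(\ref{model}) on the physical root,
\begin{equation}
\sigma(p_T)\le\sigma(0)\,\exp\!\big(-0.10\,p_T^2/\mathrm{GeV}^2\big)\qquad\text{at }M=1~\mathrm{GeV},
\end{equation}
for every $\Gamma$ and every density~(\ref{class}) with $b=7$. The displaced peak is therefore absent. If the average of 1~GeV quoted in~\cite{LLM2} is read as $\langle|k_T|\rangle$, then $\beta=\pi/4$ and $\Lambda>0.03$~GeV$^{-2}$, so the conclusion is the same.

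\begin{table}[t]
\centering
\begin{tabular}{cccccccc}
\hline
$M$ [GeV] & $b$ & $m_{\max}$ & $w$ & $x$ & $K$ & $\Lambda$ ($\nu=0$) & $\Lambda$ ($\nu=1$)\\
\hline
1 & 7 & $\infty$ & 0.280 & 0.228 & 0.98 & 0.19 & 0.10\\
2 & 7 & $\infty$ & 0.132 & 0.391 & 2.36 & 0.089 & 0.074\\
3 & 5 & $\infty$ & 0.075 & 0.553 & 3.83 & 0.030 & 0.024\\
3 & 7 & $M_N$ & 0.075 & 0.553 & 3.55 & 0.088 & 0.082\\
5 & 4 & $M_N$ & 0.018 & 0.871 & 5.60 & 0.12 & 0.12\\
\hline
\end{tabular}
\caption{The constant $\Lambda$ of~(\ref{T2}) in GeV$^{-2}$, rounded down, for $\sqrt S=6$~GeV ($P=5.85$~GeV), $x_F=0.1$ and $\kk=1$~GeV$^2$. Both conditions on $w$ hold in every row. The limit $m_{\max}=M_N$ is the one imposed in~\cite{E2}.}
\label{tab}
\end{table}

These results have limits. The constant $\Lambda$ is a guaranteed rate of decrease, and the actual spectrum can be much steeper. At $M=3$ and $5$~GeV the off-shell bound needs the restrictions on $b$ and $m_{\max}$ shown in the table. We have not treated the unphysical root at $\Gamma>0$ or $x_F\ne0$, nor spectral functions that depend on $\xi$, such as that of~\cite{E2}. We have not tested particular fitted parton distributions against the hypotheses. We also have not recomputed the curves of~\cite{LLM2,LGLM}. They rest on the subprocess formula~(39) of~\cite{LLM1}, which contains center of mass energies as well as invariants and so differs from $\hat\sigma_j$ in~(\ref{model}).

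Finally, Eq.~(\ref{master}) describes quark-antiquark annihilation only. This determines what a measurement can test. A displaced peak at PANDA would point to a mechanism beyond~(\ref{master}), such as hard gluon emission or resonance production, or to distributions outside the classes above. The size of the intrinsic transverse momentum relative to $M$ would not explain it by itself.

\appendix
\section{On-shell quarks}

We prove Theorem 1. For $m_i=0$ and $y=0$, put $u=z_1/M_T$ and $v=z_2/M_T$. Then~(\ref{kin}) becomes
\begin{equation}
\begin{gathered}
u,v=\frac12\Big(1+\frac{t\pm s\,n_x}{c}\Big),\qquad \xi_1=xcu,\qquad \xi_2=xcv,\\
k_{1T}^2=M_T^2\,u(1-v),\qquad k_{2T}^2=M_T^2\,v(1-u).
\end{gathered}
\end{equation}
The vectors $(\pm s,0,1)/c$ have unit length. Hence $u$ and $v$ are each uniform on $[0,1]$ when $\vec n$ is uniform on the full sphere. Define $a=2c\sqrt{uv}$, so that $\bar\xi\equiv\sqrt{\xi_1\xi_2}=xa/2$. One finds
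\begin{equation}
a^2=(c+t)^2-s^2n_x^2=(1+ct)^2+s^2n_y^2,\qquad
k_{1T}k_{2T}=\frac{M^2}{4}\,a\sqrt{a^2-4ct}.
\label{a}
\end{equation}
On the physical root $a\ge1+ct\ge1$, so $a^2-4ct\ge(2-a)^2$. Therefore
\begin{equation}
k_{1T}k_{2T}\ge k_a^2\equiv M^2a(2-a)/4\qquad(1\le a\le2).
\label{ka}
\end{equation}
At $p_T=0$ we have $a=1+t$, $\xi_i=xa/2$ and $k_{iT}=k_a$.

\paragraph{Splitting the integrand.}
Suppose $\xi_1\ge\xi_2$; the other case is symmetric. Then $k_{1T}\ge k_{2T}$. Write $\xi_{1,2}=\bar\xi e^{\pm\ell}$ and $N=-\partial\ln h/\partial\ln\xi$, and put $H(\xi)=h(\xi,k_{1T}^2)\,h(\xi,k_{2T}^2)$. By (i),
\[
\ln\frac{h(\xi_1,k_{1T}^2)\,h(\xi_2,k_{2T}^2)}{H(\bar\xi)}
=-\int_0^\ell d\ell'\,\big[N(\bar\xi e^{\ell'},k_{1T}^2)-N(\bar\xi e^{-\ell'},k_{2T}^2)\big]\le0 .
\]
If $a\ge2$, then $\bar\xi\ge x$ and $H(\bar\xi)\le H(x)$. If $a<2$, we integrate (iii) from $\bar\xi$ to $x$ with $k_T=k_a$, which~(\ref{ka}) permits. In both cases
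\begin{equation}
h(\xi_1,k_{1T}^2)\,h(\xi_2,k_{2T}^2)\le H(x)+\Delta(a).
\label{split}
\end{equation}
Here $\Delta(a)=h(xa/2,k_a^2)^2-h(x,k_a^2)^2\ge0$ for $a\le2$, and $\Delta(a)=0$ for $a>2$. The kinematics at $p_T=0$ gives
\begin{equation}
\int_1^2da\,(a/2)^\nu\,\Delta(a)=V(0)-J(M)\ge0 .
\label{VJ}
\end{equation}

\paragraph{The first term.}
The numbers $M_T^2u(1-u)$ and $M_T^2v(1-v)$ lie between $k_{1T}^2$ and $k_{2T}^2$, and the two pairs have the same product. By (ii), $\ln h$ is concave in $\ln k_T^2$. Therefore
\begin{equation}
H(x)\le h\big(x,M_T^2u(1-u)\big)\,h\big(x,M_T^2v(1-v)\big).
\label{maj}
\end{equation}
It follows that $(uv)^{\nu/2}H(x)\le\chi(u)\chi(v)$, where
\[
\chi(u)=\max(u,1-u)^{\nu/2}\,h\big(x,M_T^2u(1-u)\big).
\]
The reflection $\vec n\to-\vec n$ sends $(u,v)$ to $(1-u,1-v)$ and leaves $\chi(u)\chi(v)$ unchanged. Its average over $t>0$ thus equals its average over the sphere. By the Cauchy-Schwarz inequality this average is at most $\int_0^1\chi^2du=J(M_T)$.

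\paragraph{The second term.}
Let $p_T>0$. At fixed $t$, Eq.~(\ref{a}) shows that $a^2$ has the arcsine distribution between $(1+ct)^2$ and $(c+t)^2$. The density of $a$ under $dt\,d\phi/2\pi$ is therefore
\[
\mathcal P(a)=\frac{2a}{\pi}\int\frac{dt}{\sqrt{(c+t-a)(a-1-ct)\,(c+t+a)(a+1+ct)}} .
\]
The integral runs over those $t\in[0,1]$ with $a-c<t<(a-1)/c$. In this range $c+t+a\ge2a$ and $1+ct\ge(c+t)/c\ge a/c$. The last two factors under the root thus have a product of at least $2a^2(1+c)/c$. Hence
\[
\mathcal P(a)\le\frac1\pi\sqrt{\frac{2c}{1+c}}\int_{a-c}^{(a-1)/c}\frac{dt}{\sqrt{(c+t-a)(a-1-ct)}}=\sqrt{\frac{2}{1+c}} .
\]
Since $\sqrt{uv}\le a/2$, Eq.~(\ref{VJ}) bounds the average of $(uv)^{\nu/2}\Delta(a)$ by $\sqrt{2/(1+c)}\,[V(0)-J(M)]$.

Adding the two terms of~(\ref{split}) gives the first inequality in~(\ref{T1}). The second follows from $J(M_T)\le J(M)$, which is strict if $h$ strictly decreases with $k_T$. Summing over flavors gives~(\ref{peak}).

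\paragraph{Both roots.}
Now $\vec n$ covers the full sphere, where~(\ref{maj}) is still valid. Write $h=h_0(\xi)g(k_T^2)$. Then~(\ref{maj}) and the Cauchy-Schwarz inequality give
\[
V(p_T)\le2\int_0^1du\,u^\nu\,h_0(xcu)^2\,g\big(c^2M^2u(1-u)\big)^2 .
\]
The right side is non-increasing in $c$ and equals $V(0)$ at $c=1$. This proves (a).

\paragraph{Gaussian distributions.}
Fix $\vec n$ with $t\ge0$ and, by symmetry, $n_x\ge0$. As $c$ grows, $4uv=(1+t/c)^2-(1-c^{-2})n_x^2$ does not increase. Neither $\xi_1$ nor $\xi_1\xi_2\propto a^2$ decreases. Since $N(\xi_1)\ge N(\xi_2)\ge0$,
\[
d\ln[h_0(\xi_1)h_0(\xi_2)]\le-N(\xi_2)\,d\ln(\xi_1\xi_2)\le0 .
\]
Finally,
\begin{equation}
k_{1T}^2+k_{2T}^2=\tfrac12M^2(1-t^2)+\tfrac12p_T^2(1+n_x^2).
\label{sum}
\end{equation}
The integrand of~(\ref{V}) times $\exp(p_T^2/2\kk)$ is thus non-increasing in $p_T$, and so is $M_T^{\nu-1}$. Reweighting the Gaussian $\exp(-p_T^2/2\kk)$ by a non-increasing function cannot raise the mean of $p_T^2$. This proves (b).

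Equation~(\ref{slope}) follows from~(\ref{a}) and~(\ref{sum}). At $s=0$ the azimuthal averages of $d\ln a^2/ds^2$ and of $n_x^2$ are $1/2$ and $(1-t^2)/2$, respectively.

\section{Off-shell quarks}

We prove Theorem 2 in units $M=1$, taking $p_z\ge0$ by symmetry. Fix the flavor, $m_1$, $m_2$ and $t$, and choose one term $(\alpha_i,\psi_i)$ of~(\ref{class}) for each parton. Let $\mathcal R$ be the azimuthal average of the corresponding integrand of~(\ref{master}), including $1/E$, divided by its value at $p_T=0$. All other weights are non-negative and independent of $p_T$. It is therefore enough to prove $\ln\mathcal R\le-\Lambda s^2$.

A superscript $0$ denotes the value at $p_T=0$, so $z_i^0=\omega_i+k_z\le1$. Put $\gamma_i=\alpha_i-\nu$. Then
\begin{equation}
\gamma_1\gamma_2\ge0,\qquad|\gamma_i|\le\bar\gamma\equiv1-\nu/2 .
\label{gam}
\end{equation}
At fixed $x_F$ the rapidity decreases with $p_T$, by an amount $\eta=y^0-y\ge0$. From $\sinh y=p_z/c$ and $E^2=c^2+p_z^2$ we get $d\eta/d\ln c=p_z/E\le w$ and $d\ln E/d\ln c=c^2/E^2\ge1-w^2$. Hence
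\begin{equation}
\eta\le w\ln c,\qquad e^\eta-1\le w(c-1),\qquad\ln(E/E_0)\ge(1-w^2)\ln c .
\label{rap}
\end{equation}

\paragraph{Tangent bounds.}
We have $\xi_1=xe^{-\eta}z_1$ and $\xi_2=x'e^\eta z_2$, where $x'=e^{-y^0}/P\le x$. Put $\tau_1=xe^{-\eta}\psi_1'(\xi_1^0)$ and $\tau_2=x'\psi_2'(\xi_2^0)$. By~(\ref{class}),
\begin{equation}
0\le\tau_i\le bx/(1-xz_i^0).
\label{tau}
\end{equation}
Convexity gives
\[
\psi_1(\xi_1)-\psi_1(\xi_1^0)\ge\tau_1(z_1-e^\eta z_1^0),\qquad
\psi_2(\xi_2)-\psi_2(\xi_2^0)\ge\tau_2(z_2-z_2^0).
\]
We set $\psi_i=+\infty$ for $\xi_i>1$, where the density vanishes. Next, $\epsilon_1+\epsilon_2=c$ and $(\epsilon_1-\epsilon_2)^2\ge2\delta(\epsilon_1-\epsilon_2)-\delta^2$. So $k_{1T}^2+k_{2T}^2$ exceeds its value at $p_T=0$ by at least $s^2/2+\delta^2(c-1)+2\delta s\rho\cos\phi$. Altogether,
\begin{equation}
\ln\mathcal R\le U+\ln\int_0^{2\pi}\frac{d\phi}{2\pi}\,e^{G(\phi)},
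\label{UG}
\end{equation}
where
\begin{align*}
G&=-\sum_i\gamma_i\ln(z_i/z_i^0)-\kappa s\cos\phi,\qquad\kappa=\rho\,(2\beta\delta+\tau_1-\tau_2),\\
U&=-\tfrac12\beta s^2-(c-1)(\beta\delta^2+\tau_1\omega_1+\tau_2\omega_2)\\
&\quad+\tau_1z_1^0(e^\eta-1)+(\gamma_1-\gamma_2)\eta-\ln(E/E_0).
\end{align*}

\paragraph{The azimuthal integral.}
We use the first Lebedev-Milin inequality~\cite{Duren}: if $\exp\sum_{n\ge1}a_nz^n=\sum_{n\ge0}b_nz^n$, then $\sum|b_n|^2\le\exp\sum n|a_n|^2$. For a real function $G=\sum_nG_ne^{in\phi}$, Parseval's identity turns it into
\begin{equation}
\ln\int_0^{2\pi}\frac{d\phi}{2\pi}\,e^{G}\le G_0+\sum_{n\ge1}n|G_n|^2 .
\label{LM}
\end{equation}
To find the Fourier coefficients, write $z_{1,2}=Z_{1,2}\,|1\pm\zeta_{1,2}e^{i\phi}|^2$ with
\[
2Z_i=c\omega_i+k_z+\sqrt{(c\omega_i+k_z)^2-s^2\rho^2},\qquad\zeta_i=s\rho/(2Z_i).
\]
Since $\rho^2\le\omega_i^2-k_z^2$, the square root is at least $\omega_i+ck_z$. Also $Z_i(1+\zeta_i^2)=c\omega_i+k_z$. With $T=s/(1+c)$, and using $k_z\ge0$, we get
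\begin{equation}
Z_i\ge\tfrac12(1+c)z_i^0,\qquad Z_i(1+\zeta_i^2)\le cz_i^0,\qquad\zeta_i\le T\rho/z_i^0\le T .
\label{Z}
\end{equation}
Note that $sT=c-1$, $1-T^2=2/(1+c)$ and $1-T^4=4c/(1+c)^2$.

The coefficients of $G$ are $G_0=-\sum_i\gamma_i\ln(Z_i/z_i^0)$ and
\[
G_n=\frac{\gamma_1(-\zeta_1)^n+\gamma_2\zeta_2^n}{n}\quad(n\ge2),\qquad
G_1=-\gamma_1\zeta_1+\gamma_2\zeta_2-\frac{\kappa s}2 .
\]
The right side of~(\ref{LM}) therefore equals
\begin{equation}
L_1+L_2-2\gamma_1\gamma_2\ln(1+\zeta_1\zeta_2)+\kappa s(\gamma_1\zeta_1-\gamma_2\zeta_2)+\tfrac14\kappa^2s^2,
\label{terms}
\end{equation}
where $L_i=-\gamma_i\ln(Z_i/z_i^0)-\gamma_i^2\ln(1-\zeta_i^2)$.

The third term of~(\ref{terms}) is non-positive by~(\ref{gam}). For the fourth term we use~(\ref{gam}), (\ref{Z}) and $\rho^2/z_i^0\le k_*-k_z$. They give
\[
\kappa s(\gamma_1\zeta_1-\gamma_2\zeta_2)\le\bar\gamma\,(c-1)(k_*-k_z)\,(2\beta|\delta|+\tau_1+\tau_2).
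\]
We combine this with the term of $U$ proportional to $c-1$. Since $k_*\le(1-|\delta|)/2$, the part containing $\beta$ is at most
\[
\beta|\delta|(1-2|\delta|)(c-1)\le\beta(c-1)/8\le\beta s^2/16 .
\]
Since $\omega_i-\bar\gamma(k_*-k_z)\ge(1-\bar\gamma)\omega_i+\bar\gamma k_z\ge\nu z_i^0/2$, the part containing $\tau_i$ is at most $-\nu\tau_iz_i^0(c-1)/2$. We arrive at
\begin{equation}
\ln\mathcal R\le-\Big(\frac{7\beta}{16}-\frac{\kappa^2}4\Big)s^2+Y,
\label{RY}
\end{equation}
\[
Y=\tau_1z_1^0\Big[e^\eta-1-\frac\nu2(c-1)\Big]+|\gamma_1-\gamma_2|\,\eta+L_1+L_2-\ln\frac E{E_0}.
\]

\paragraph{The remainder for $\nu=0$.}
Here $0\le\gamma_i\le1$, and~(\ref{Z}) gives $L_i\le(\gamma_i^2-\gamma_i)\ln[(1+c)/2]\le0$. Moreover,
\[
\tau_1z_1^0(e^\eta-1)=\xi_1^0\psi_1'(\xi_1^0)(1-e^{-\eta})\le\eta\,bx/(1-x).
\]
By~(\ref{rap}) and the hypothesis on $w$,
\[
Y\le\Big[w\Big(1+\frac{bx}{1-x}\Big)-(1-w^2)\Big]\ln c\le0 .
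\]

\paragraph{The remainder for $\nu=1$.}
Here $-1/2\le\gamma_i\le0$. The square bracket in $Y$ is non-positive by~(\ref{rap}), because $w\le1/2$. From $\gamma_i^2\le|\gamma_i|$ and~(\ref{Z}),
\[
L_i\le|\gamma_i|\ln\frac{Z_i}{z_i^0(1-\zeta_i^2)}\le|\gamma_i|\ln\frac{c}{1-T^4}=|\gamma_i|\ln\frac{(1+c)^2}{4}.
\]
Also $\eta\le\ln c\le\ln[(1+c)^2/4]$ and $|\gamma_1-\gamma_2|+|\gamma_1|+|\gamma_2|\le1$. Hence
\[
Y\le\ln\frac{(1+c)^2}{4c}+w^2\ln c\le\frac{(c-1)^2}{4c}+\frac{w^2s^2}2\le\Big(\frac1{20}+\frac{w^2}2\Big)s^2 .
\]
The last step uses $5(c-1)\le c(c+1)$.

\paragraph{The size of $\kappa$.}
It remains to show $|\kappa|\le K$. Exchanging the labels 1 and 2 reverses the sign of $\kappa$ and preserves~(\ref{tau}), so an upper bound on $\kappa$ suffices. Write $z=z_1^0$ and note that $|\delta|\le\delta_0$.

For $\delta\ge0$ we have $\rho\le(1-\delta)/2$ and $\rho^2\le\omega_2^2-k_z^2=(z-\delta)(1-z)$. The inequality of arithmetic and geometric means gives
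\[
1-xz=\frac{(1-x)(z-\delta)+(1-x\delta)(1-z)}{1-\delta}\ge\frac{2\rho\sqrt{(1-x)(1-x\delta)}}{1-\delta}.
\]
Thus $\rho\tau_1\le B\sqrt{1-\delta}\le B(1-\delta/2)$, and $\kappa\le\beta\delta(1-\delta)+B(1-\delta/2)\le K$.

For $\delta<0$ we have $\rho^2\le z(\omega_1-k_z)\le z(1-z)$. The same step with $\delta$ replaced by $0$ gives $\kappa\le\rho\tau_1\le B\le K$.

Inserting $|\kappa|\le K$ and the bounds on $Y$ into~(\ref{RY}) proves~(\ref{T2}).

\end{document}
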